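# ADMM and the method of multipliers converge on nonconvex problems without a smooth block

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that ADMM and the linearized and proximal methods of multipliers converge with a fixed penalty on nonconvex problems in which every variable may be constrained or nonsmooth. The methods use no smoothing, damping or safeguarding, and nothing is assumed about their iterates. For polyhedral constraints, classical two-block ADMM converges from every starting point without a constraint qualification, and it converges linearly on indefinite quadratic programs. From a nearly feasible start, we also cover nonlinear constraints under LICQ, and semialgebraic problems with any number of nonconvex blocks for almost every right-hand side. The iteration complexity is $O(\epsilon^{-2})$ throughout. A counterexample shows that Slater's condition alone is not enough, however large the penalty.

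## 1. Introduction

Consider
$$
\min\ F(x):=\phi(x)+f(x)\quad\text{subject to}\quad c(x)=0, \tag{1}
$$
where $\phi$ and $c$ are smooth and $f$ is nonsmooth, for example the indicator of a set $C$. Write $J=c'$ and let $\partial$ be the limiting subdifferential. The augmented Lagrangian and the KKT residual are
$$
L_\rho(x,y)=F(x)+\langle y,c(x)\rangle+\tfrac\rho2|c(x)|^2,\qquad
R(x,y)=\operatorname{dist}\big(0,\partial F(x)+J(x)^Ty\big)+|c(x)|.
$$
Does descent in $x$ and ascent in $y$ on $L_\rho$ converge when $\rho$ is large but fixed?

Potschka and Bock [19] built their sequential homotopy method on this dynamics. They show that the residuals of the continuous flow tend to zero if two descent inequalities hold along the trajectory. They give no global convergence theorem for the discrete method.

The obstacle is common to all multiplier methods: the update of $y$ increases $L_\rho$. The standard remedy bounds the change in $y$ by the change in $x$, using a smooth unconstrained block of variables whose Jacobian covers the range of the constraints. This already fails when all variables have bounds.

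### Best previous results

- **With a smooth block or a similar surjectivity condition.** Fixed-penalty convergence is due to Li and Pong [14], Hong, Luo and Razaviyayn [12], and Wang, Yin and Zeng [20]; see also [6]. For $f=0$ and nonlinear $c$ with uniformly surjective Jacobian, Liu, Deng, Wang and Wen [17] reach $R\le\epsilon$ in $O(\epsilon^{-2})$ iterations with the classical multiplier update. This answers a question of Alacaoglu and Wright [1] in that case.
- **Affine constraints, no smooth block.** For polyhedra, Zhang and Luo [22, 23] obtain $O(\epsilon^{-2})$, and a linear rate for quadratic programs. They add a slowly averaged proximal centre and use a small dual step, having observed the unmodified method oscillate. For general convex $f$, $O(\epsilon^{-3})$ is known for a damped ADMM [13] and for Davis–Yin splitting with an accuracy-dependent step [21]. Classical ADMM is known to converge locally under a second-order condition [25].
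- **Nonlinear constraints with inequalities or nonsmooth terms.** Zhu and Li [24] analyse a smoothed prox-linear method. They obtain $O(\epsilon^{-3})$ under a condition of Mangasarian–Fromovitz type, and $O(\epsilon^{-2})$ if strict complementarity and an LICQ-type condition also hold. Li, Deng, Hu and Cui [16] obtain $O(\epsilon^{-5/2})$ for convex-composite problems, using regularization and momentum.

### What is new

We prove convergence of the unmodified methods without a smooth block. The main observation is that the multiplier moves in the direction $c(x)$. It therefore suffices to bound $\langle c(x),y-y'\rangle$ from above, and no bound on $|y-y'|$ is needed. This one-sided bound holds for every polyhedral problem, even when the multiplier sets are unbounded. It also holds for generic semialgebraic problems. To my knowledge, the polyhedral and generic cases of Theorem 1 and Theorems 2–4 are new.

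## 2. Results

**Standing assumptions.**

- The variable is $x=(x^{(1)},\dots,x^{(N)})\in\mathbb R^n$, and $f(x)=\sum_i f_i(x^{(i)})$. Each $f_i$ is finite and Lipschitz on a closed set $C_i$ and equals $+\infty$ outside it. Put $C=\prod_iC_i$.
- The maps $\phi:\mathbb R^n\to\mathbb R$ and $c:\mathbb R^n\to\mathbb R^m$ are $C^1$. On the convex hull of $C$, the maps $\nabla\phi$ and $J=(J_1,\dots,J_N)$ are Lipschitz and $J$ is bounded.
- The problem is feasible, and $\Omega_\delta=\{x\in C:|c(x)|\le\delta\}$ is bounded for some $\delta>0$.

Call the problem *convex-affine* if $f$ is convex and $c$ is affine. The function $\phi$ is never assumed convex.

**The method.** Fix $\theta\in(0,1]$ and numbers $\beta_i$ independent of $\rho$. One iteration updates $x^{(1)},\dots,x^{(N)}$ in turn and then sets
$$y_{k+1}=y_k+\theta\rho\,c(x_{k+1}).$$
Each block is assigned one of two rules.

- **(G)** Replace $x^{(i)}$ by an element of
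$$\operatorname{prox}_{\tau f_i}\big(x^{(i)}-\tau[\nabla_i\phi(x)+J_i(x)^T(y+\rho c(x))]\big),$$
where $\tau=1/(\beta_i\rho)$ and $\beta_i>\sup_C\|J_i\|^2$.
- **(P)** Replace $x^{(i)}$ by a minimizer, over block $i$, of $L_\rho+\frac{\beta_i\rho}2|\cdot-x^{(i)}|^2$, where $\beta_i>0$. We allow $\beta_i=0$ if $c$ is affine, $J_i$ is injective and $f_i$ is convex.

For $N=1$ these are the linearized and the proximal method of multipliers. For $N=2$ and $\theta=1$ they include classical ADMM and linearized ADMM. The latter contains the Condat–Vũ primal–dual method.

We say that the method **converges** if all of the following hold.

- **(C1)** $\sum_{k\ge1}R(x_k,y_k)^2<\infty$, so at most $O(\epsilon^{-2})$ iterates have $R>\epsilon$. The sequence $(x_k)$ is bounded and its cluster points are KKT points.
- **(C2)** If $\phi,f,c$ are semialgebraic, then $(x_k,y_k)$ has finite length and tends to a KKT pair.
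- **(C3)** If $\phi$ is quadratic, $f$ is polyhedral convex and $c$ is affine, the convergence is R-linear.

**The multiplier condition.** Call $(x,y,g)$ a *triple* if $g\in\partial f(x)+J(x)^Ty$. Condition **(M)** asks for $\delta,\kappa>0$ such that all triples $(x,y,g)$ and $(x',y',g')$ with $x,x'\in\Omega_\delta$ satisfy the following.

- **(M1)** $\langle c(x),y-y'\rangle\le\kappa|c(x)||g-g'|+\kappa(1+|g|+|g'|)\big(|x-x'|^2+|c(x)|^2\big)$.
- **(M2)** There is a triple $(x,\tilde y,g)$ with $|\tilde y|\le\kappa(1+|g|)$ and $\langle\tilde y,c(x)\rangle=\langle y,c(x)\rangle$. Unless the problem is convex-affine, we require $\tilde y=y$.

Condition (M) involves neither $\phi$ nor the algorithm.

**Theorem 1.** *Condition (M) holds in each of the following cases.*

*(a) $f$ is polyhedral convex and $c$ is affine.*

*(b) Each feasible $\bar x$ has a neighbourhood $U$ and Lipschitz maps $\Xi:C\cap U\to\mathbb R^{n\times m}$ and $\zeta:C\cap U\to\mathbb R^m$ such that $J(\bar x)\Xi(\bar x)$ is invertible and $\Xi(x)^Ts=\zeta(x)$ for all $x\in C\cap U$ and $s\in\partial f(x)$. In particular, this holds if $f$ is the indicator of a set defined by finitely many $C^2$ inequalities and LICQ holds at every feasible point of (1).*

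*(c) $f$ and $c_0$ are semialgebraic, $c=c_0-b$, and $b$ lies outside a Lebesgue null set that depends only on $f$ and $c_0$.*

**Theorem 2 (classical dual step).** *Assume (M) and let $f$ be convex. Let either $N=1$ and $\theta\in(0,1]$, or $N=2$ and $\theta=1$. There are $\rho_0,\delta_0>0$ such that, for every $\rho\ge\rho_0$, the method converges whenever*
$$x_0\in C,\qquad |c(x_0)|+|y_0|/\rho\le\delta_0. \tag{2}$$
*If $c$ is affine, it converges from every $(x_0,y_0)\in C\times\mathbb R^m$.*

In particular, **classical ADMM with any sufficiently large penalty converges linearly, from every starting point, on every nonconvex quadratic program with a nonempty bounded feasible set.** As usual, the two constraint matrices are assumed injective. The proof also covers Davis–Yin splitting with a constant step (Remark 7).

**Theorem 3 (any number of nonconvex blocks).** *Assume (M). Let $N$ be arbitrary and let $f$ be possibly nonconvex. There is $\theta_0>0$ such that for each $\theta\in(0,\theta_0]$ there are $\rho_0,\delta_0>0$ with the following property: the method converges whenever $\rho\ge\rho_0$ and (2) holds.*

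With Theorem 1(c), this covers sparsity, rank, complementarity and semidefinite constraints on every block, for almost every right-hand side. Some restriction on $\theta$ is necessary for $N\ge3$, even for convex problems [7].

In both theorems, a feasible $x_0$ and $y_0=0$ give $\sum_{k\ge1}R(x_k,y_k)^2\le K\rho$, with $K$ independent of $\rho$.

**Theorem 4 (Slater's condition is not enough).** *There is a semialgebraic convex-affine problem in $\mathbb R^4$ with the following properties: $C$ is the unit ball, $J$ is surjective, $F$ is strongly convex on the feasible set, and $0$ is the only KKT point. For $N=1$, either update rule, any admissible $\beta_1$ and $\theta$, and every sufficiently large $\rho$, the method has an orbit along which $|c(x_k)|$ is a positive constant. These orbits satisfy $|c(x_0)|+|y_0|/\rho\to0$ as $\rho\to\infty$. The same holds for classical ADMM and Davis–Yin splitting on the two-block consensus form of the problem.*

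So (M) cannot be dropped from Theorems 2 and 3. Also, "polyhedral convex" cannot be weakened to "convex" in Theorem 1(a), and the null set in Theorem 1(c) can be nonempty.

**The sequential homotopy method.** Apply the subproblem of [19, Section 4] to the objective $\sigma\phi$, with time step $h>0$ and augmentation parameter $p\ge0$. Eliminating its auxiliary variable gives
$$
x^+\in\arg\min_{z\in C}\ \sigma\phi(z)+\langle y,c(z)\rangle+\tfrac{p+h}2|c(z)|^2+\tfrac1{2h}|z-x|^2,\qquad y^+=y+hc(x^+).
$$
This is rule (P) with multiplier $y/\sigma$ and
$$\rho=\frac{p+h}{\sigma},\qquad\theta=\frac h{p+h},\qquad\beta_1=\frac1{h(p+h)}.$$
Under (M), Theorem 2 therefore gives convergence for every fixed $h$ and $p$, once the objective is scaled by a sufficiently small $\sigma>0$.

**Scope.** The results are finite-dimensional and concern first-order points. The constants depend on the instance through $\kappa$ and $\delta$, and we do not optimize them. There is thus no conflict with worst-case lower bounds over problem classes, such as those in [16].

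## 3. Proof of Theorem 1

### (a) Polyhedral problems

Write $c(x)=Ax-b$. We use Hoffman's bound [9]. For a consistent system of linear equations and inequalities, the distance from a point to the solution set is at most a constant times the residual at that point. The constant depends only on the coefficient matrix.

The subdifferentials of $f$ and of its polyhedral conjugate $f^*$ take finitely many values, all of them polyhedra. For each nonempty value $S$ of $\partial f$, the set
$$G_S=\{z:S\subset\partial f(z)\}=\bigcap_{s\in S}\partial f^*(s)$$
is therefore a polyhedron, and $c(G_S)$ is closed. Choose $\delta>0$ smaller than the distance from $0$ to each $c(G_S)$ that does not contain $0$. Since $x\in G_{\partial f(x)}$,
$$\text{for each }x\in\Omega_\delta\text{ there is a feasible }\bar x\text{ with }\partial f(x)\subset\partial f(\bar x). \tag{3}$$

Given $x,x'\in\Omega_\delta$, consider the cone
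$$D=\{d:\langle s-s',d\rangle\ge0\ \text{ for all }s\in\partial f(x),\ s'\in\partial f(x')\}.$$
It is polyhedral, and only finitely many such cones occur. Let $\bar x'$ correspond to $x'$ in (3). Monotonicity of $\partial f$ gives $x-\bar x'\in D$, and $A(x-\bar x')=c(x)$. So the system $d\in D$, $Ad=c(x)$ is consistent.

Hoffman's bound at the point $0$ gives a solution with $|d|\le\kappa|c(x)|$. Write $g=s+A^Ty$ and $g'=s'+A^Ty'$. Then
$$\langle c(x),y-y'\rangle=\langle d,g-g'\rangle-\langle d,s-s'\rangle\le\kappa|c(x)||g-g'|.$$
This proves (M1).

For (M2), the system $\tilde s:=g-A^T\tilde y\in\partial f(x)$ in the unknown $\tilde y$ is consistent. Hoffman's bound at $0$ gives a solution with $|\tilde y|\le\kappa(1+|g|)$. By (3), both $s$ and $\tilde s$ are subgradients at $x$ and at $\bar x$. Hence
$$\langle s,x-\bar x\rangle=f(x)-f(\bar x)=\langle\tilde s,x-\bar x\rangle.$$
It follows that $\langle y-\tilde y,c(x)\rangle=\langle\tilde s-s,x-\bar x\rangle=0$.

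### (b) Nondegenerate problems

Shrink $U$ so that it is open and bounded, and $(J\Xi)^{-1}$ is bounded and Lipschitz on $C\cap U$. Every triple with $x\in U$ satisfies
$$y=(J(x)\Xi(x))^{-T}\big(\Xi(x)^Tg-\zeta(x)\big).$$
For $x,x'\in U$ this gives
$$|y|\le K(1+|g|),\qquad|y-y'|\le K|g-g'|+K(1+|g'|)|x-x'|.$$

By compactness, finitely many such sets $U$ cover $\Omega_\delta$ when $\delta$ is small. This proves (M2). It also proves (M1) when $|x-x'|$ is smaller than a Lebesgue number of the cover. For the remaining pairs, the left side of (M1) is at most $\delta K(2+|g|+|g'|)$, and the term $|x-x'|^2$ absorbs it when $\kappa$ is large.

Now let $f$ be the indicator of $C=\{x:h_j(x)\le0\text{ for all }j\}$, and assume LICQ at $\bar x$. Let $\Xi(x)$ be the minimum-norm solution of
$$J(\bar x)\Xi=I,\qquad\nabla h_j(x)^T\Xi=0\quad\text{for all }j\text{ active at }\bar x.$$
It is Lipschitz near $\bar x$. The normal cone to $C$ at a nearby point $x$ lies in the span of these $\nabla h_j(x)$, so we may take $\zeta=0$.

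### (c) Generic semialgebraic problems

We use the existence of Lipschitz stratifications in the sense of Mostowski, in the following form.

> **Theorem (Parusiński [18, Section 1]).** Every compact subanalytic set $\Gamma$ has a finite filtration by closed subanalytic sets $\Gamma^j$ such that each stratum $\Gamma^j\setminus\Gamma^{j-1}$ is empty or a $j$-dimensional manifold, and the following holds. If $\Gamma^{j-1}\subset W\subset\Gamma^j$, every Lipschitz vector field on $W$ tangent to the strata extends to a Lipschitz vector field on $\Gamma$ tangent to the strata.

For each integer $r\ge1$, stratify $\Gamma_r=\{(x,f(x)):x\in C,\ |x|\le r\}$ in this way. Let $B$ be the set of critical values of $(x,t)\mapsto c_0(x)$ restricted to the strata, over all $r$. Each stratum is a finite union of analytic manifolds on which this map is analytic. By Sard's theorem, $B$ is a null set.

Let $b\notin B$, let $\bar x$ be feasible, and take $r>|\bar x|$. Suppose $p=(\bar x,f(\bar x))$ lies in $\Gamma_r^j\setminus\Gamma_r^{j-1}$. Since $b$ is a regular value, there are vectors $(\xi_i,\zeta_i)$ tangent to this stratum at $p$ with $J(\bar x)\xi_i=e_i$ for $i=1,\dots,m$.

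The field equal to $(\xi_i,\zeta_i)$ at $p$ and to zero on the closed set $\Gamma_r^{j-1}$ is Lipschitz. Extend it to $\Gamma_r$. Since $f$ is Lipschitz on $C$, the extension is a Lipschitz function $(\xi_i(x),\zeta_i(x))$ of $x$.

Let $|x|<r$ and let $s$ be a Fréchet subgradient of $f$ at $x$. As in [5], apply the subgradient inequality in both directions along a $C^1$ curve in the stratum through $(x,f(x))$ with velocity $(\xi_i(x),\zeta_i(x))$. This gives $\langle s,\xi_i(x)\rangle=\zeta_i(x)$. The fields are continuous, so the identity passes to limiting subgradients. Hence (b) holds with $\Xi=(\xi_1,\dots,\xi_m)$. ∎

## 4. Tools for the convergence proofs

We rescale so that the penalty is one and the objective is small. Put $\gamma=1/\rho\le1$, $u=\gamma y$, and
$$\psi(x,u)=\gamma\phi(x)+\langle u,c(x)\rangle+\tfrac12|c(x)|^2,\qquad\ell=\psi+\gamma f=\gamma L_\rho .$$
The dual update becomes $u_{k+1}=u_k+\theta c(x_{k+1})$. Gradients and subdifferentials of $\psi$ and $\ell$ are taken in $x$.

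Set $\nu=0$ in the convex-affine case and $\nu=1$ otherwise. Fix $\delta$ as in (M), small enough that $\Omega=\Omega_\delta$ is compact. The letters $K$ and $a$ denote positive constants that may change from line to line. They, and the constants in $O(\cdot)$, are independent of $\gamma$, of the starting point, and of the small parameter $\eta$ used below.

Call $(x,u,v)$ a *state* if $v\in\gamma\partial F(x)+J(x)^Tu$. Then $(x,u/\gamma,v/\gamma-\nabla\phi(x))$ is a triple. For states with $x,x'\in\Omega$, condition (M) gives
$$\langle c(x),u-u'\rangle\le\kappa|c(x)||v-v'|+K(\gamma+|v|+|v'|)\big(|x-x'|^2+|c(x)|^2\big), \tag{4}$$
$$|\langle u,c(x)\rangle|\le K(\gamma+|v|)|c(x)|,\qquad\nu|u|\le K(\gamma+|v|). \tag{5}$$

Put $Q_i(x)=\beta_iI-J_i(x)^TJ_i(x)$ for rule (G), and $Q_i=\beta_iI$ for rule (P). These matrices are positive semidefinite on $C$.

**Lemma 5.** *Let an update of block $i$ take $(x,u)$, with $x\in C$, to $x^+=x+d$. Suppose $\gamma+\nu(|u|+|c(x)|)\le\eta$ with $\eta$ sufficiently small. Then:*

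1. *If $x\in\Omega$, then $|d|\le K(\gamma+|u|+|c(x)|)$.*
2. *$\ell(x^+,u)\le\ell(x,u)-a|d|^2$.*
3. *$\partial_i\ell(x^+,u)$ contains a vector of the form $-Q_i(x)d^{(i)}+O(\eta|d|)$.*
4. *If $f_i$ is convex, then $|d|\le K\operatorname{dist}(0,\partial_i\ell(x,u))$.*

*Proof.* For small $\gamma$ the subproblems are lower semicontinuous and coercive, so they have minimizers.

For (P), item 2 follows by comparison with $x$ when $\beta_i>0$, and from strong convexity when $\beta_i=0$. If $x\in\Omega$, completing the square in item 2 gives
$$a|d|^2\le K\gamma(|d|+|d|^2)+\tfrac12|u+c(x)|^2,$$
which proves item 1. For (G), comparison with $x$ gives
$$\gamma f(x^+)+\langle\nabla\psi(x,u),d\rangle+\tfrac{\beta_i}2|d|^2\le\gamma f(x),$$
which again proves item 1.

If $\nu=1$ then $x\in\Omega$, so $\nu|d|=O(\eta)$ in all cases. Therefore
$$\nabla\psi(x+td,u)=\nabla\psi(x,u)+tJ(x)^TJ(x)d+O(\eta|d|),\qquad0\le t\le1. \tag{6}$$
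Integrating,
$$\psi(x^+,u)=\psi(x,u)+\langle\nabla\psi(x,u),d\rangle+\tfrac12|J(x)d|^2+O(\eta|d|^2).$$
Since $\beta_i>\sup_C\|J_i\|^2$, this proves item 2 for (G). Item 3 is the optimality condition of the subproblem, combined with (6) in case (G).

If $f_i$ is convex and $p\in\partial_i\ell(x,u)$, the last expansion gives $\ell(x^+,u)\ge\ell(x,u)-|p||d|-K\eta|d|^2$. With item 2, this proves item 4. ∎

By (6), each update changes $\nabla\psi$ by $O(|d|)$. It leaves $\partial f_j$ unchanged for the other blocks. So if $\gamma+\nu(|u_k|+|c(x_k)|)$ is small, the lemma applies successively to a whole sweep. This gives
$$
\begin{aligned}
\ell(x_{k+1},u_k)&\le\ell(x_k,u_k)-a|x_{k+1}-x_k|^2,\\
\operatorname{dist}(0,\partial\ell(x_{k+1},u_k))&\le K|x_{k+1}-x_k|.
\end{aligned} \tag{7}
$$
Item 1 also holds for the whole sweep. If $f$ is convex, so does item 4, with $\partial\ell$ in place of $\partial_i\ell$. None of these constants depends on $\theta$.

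The next lemma is the usual Łojasiewicz argument [3], adapted to multipliers that are not known to be bounded. Here $\theta$ is fixed.

**Lemma 6.** *Suppose that for all $k\ge k_0$, (7) holds and there are states $(z_k,\mu_k,v_k)$ with $z_k\in\Omega$, and numbers $r_k\ge0$ and $V_k$, such that*
$$V_{k+1}\le V_k-ar_k^2,\qquad V_k\ge-K\gamma,\qquad|V_k-\gamma F(z_k)-\langle\mu_k,c(z_k)\rangle|\le Kr_k^2,$$
$$|v_k|+|c(z_k)|+|z_k-x_k|+|x_{k+1}-x_k|+|u_{k+1}-u_k|\le Kr_k.$$
*Then the method converges, and $\sum_{k>k_0}R(x_k,y_k)^2\le K\rho^2(V_{k_0}+K\gamma)$.*

*Proof.* Summation gives $a\sum r_k^2\le V_{k_0}+K\gamma$. By (7) and the dual update, $R(x_{k+1},y_{k+1})\le K\rho r_k$. This proves the bound.

From here on constants may depend on $\rho$ and on the orbit. Let $\mathcal L(x,y)=F(x)+\langle y,c(x)\rangle$. By (M2) there is a bounded sequence $\tilde y_k$ such that $p_k=(z_k,\tilde y_k)$ satisfies
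$$(v_k/\gamma,\,c(z_k))\in\partial\mathcal L(p_k),\qquad|V_k-\gamma\mathcal L(p_k)|\le Kr_k^2.$$
The function $\mathcal L$ is continuous on its closed domain, so $\partial\mathcal L$ has a closed graph. Thus every cluster point of $(p_k)$ is a KKT pair, and (C1) follows. Moreover, $\gamma\mathcal L$ equals $V_\infty:=\lim V_k$ on the compact set of these cluster points.

Suppose the data are semialgebraic. By [4], near each cluster point $p$ we have
$$|\mathcal L-\mathcal L(p)|^\alpha\le K\operatorname{dist}(0,\partial\mathcal L)$$
for some $\alpha\in[\frac12,1)$. By compactness, one pair $\alpha,K$ serves for all cluster points. Hence $D_k=V_k-V_\infty$ satisfies $D_k^\alpha\le Kr_k$ for large $k$. If some $D_k$ vanishes, the sequence is eventually constant. Otherwise, concavity gives
$$D_k^{1-\alpha}-D_{k+1}^{1-\alpha}\ge(1-\alpha)D_k^{-\alpha}ar_k^2\ge r_k/K.$$
So $\sum r_k<\infty$, which proves (C2).

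In case (C3), $\mathcal L$ is a quadratic function plus a polyhedral convex function. Such functions admit $\alpha=\frac12$ [15, Corollary 5.2]. Then $D_k\le K(D_k-D_{k+1})$, so $D_k$ and $r_k$ decay geometrically. ∎

## 5. Proof of Theorem 2

In this section constants may depend on $\theta$. If $N=1$, regard the only block as block 2 and let block 1 be empty. Thus $\theta<1$ occurs only when block 1 is empty.

We observe the iteration just after the update of block 1. Put
$$z_k=(x^{(1)}_{k+1},x^{(2)}_k),\qquad c_k=c(z_k),\qquad d_k=z_k-z_{k-1},\qquad r_k^2=|c_k|^2+|d_k|^2.$$
The passage from $(z_k,u_k)$ to $(z_{k+1},u_{k+1})$ first updates block 2, which produces $x_{k+1}$. It then updates $u$, and finally block 1. Define
$$Q=\operatorname{diag}(Q_1,Q_2),\qquad H=\big(J_1,\ (1-\theta)J_2\big),\qquad E_k=\theta|c_k|^2+\langle Q(z_k)d_k,d_k\rangle.$$

Call $k\ge1$ *controlled* if $\gamma+\nu(r_k+|u_k|)\le\eta$. Call it *good* if in addition $r_k\le\eta$.

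**Step 1: residuals and step lengths.** Let $k$ be controlled. We have $|c_{k-1}|+|c(x_k)|+|u_k-u_{k-1}|\le Kr_k$. Together with Lemma 5(1), this shows that Lemma 5 applies, with $O(\eta)$ in place of $\eta$, to all updates between $z_{k-1}$ and $z_{k+1}$.

The optimality conditions of the two updates leading to $z_j$ select an element of $\partial f(z_j)$, and hence a state $(z_j,u_j,v_j)$. Using Lemma 5(3) and $u_{j-1}+c(x_j)=u_j+(1-\theta)c(x_j)$, we get
$$v_j=-H(z_j)^Tc_j-Q(z_j)d_j+O(\eta r_j),\qquad j=k,\,k+1. \tag{8}$$

Write $r=r_k$, $d=d_{k+1}$ and $w=u_{k+1}-u_k=\theta c(x_{k+1})$. Since $v_k+J(z_k)^Tc_k\in\partial\ell(z_k,u_k)$, Lemma 5(4) gives $|d^{(2)}|\le K(|v_k|+|c_k|)$. The same bound then holds for $|w|$ and for $\operatorname{dist}(0,\partial_1\ell(x_{k+1},u_{k+1}))$. By Lemma 5(4) again, it holds for $|d^{(1)}|$. Consequently
$$r_{k+1}+|w|\le K(|v_k|+|c_k|)\le K\sqrt{E_k}+O(\eta r)\le Kr. \tag{9}$$

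**Step 2: second differences.** This step is a perturbed form of the monotonicity of ADMM residuals [8]; compare [10]. Let $\Delta$ denote the increment from $k$ to $k+1$, and evaluate $J,H,Q$ at $z_k$. Up to errors $O(\eta r)$,
$$\Delta c=Jd,\qquad\Delta v=-H^T\Delta c-Q\Delta d,\qquad w+Hd=\theta c_{k+1}+(1-\theta)\Delta c. \tag{10}$$
The last relation follows from $w=\theta(c_{k+1}-J_1d^{(1)})+O(\eta r)$. Monotonicity of $\partial f_i$ gives
$$\langle\Delta v^{(i)}-J_i^Tw,\ d^{(i)}\rangle\ge-K\eta r^2,\qquad i=1,2. \tag{11}$$
Sum (11) over $i$ and insert (10):
$$\theta\langle c_{k+1},\Delta c\rangle+(1-\theta)|\Delta c|^2+\langle Q\Delta d,d_{k+1}\rangle\le K\eta r^2.$$
Put $q^2=|\Delta c|^2+\langle Q\Delta d,\Delta d\rangle$, with $q\ge0$. The identity $2\langle s,s-t\rangle=|s|^2-|t|^2+|s-t|^2$ and (10) now give
$$E_{k+1}\le E_k-q^2+K\eta r^2,\qquad|\Delta c|+|\Delta v|\le Kq+K\eta r. \tag{12}$$

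**Step 3: the multiplier step.** From now on let $k$ be good. For small $\eta$, (9) gives $z_k,z_{k+1}\in\Omega$. Since $c(x_{k+1})=c_k+J_2d^{(2)}+O(\eta r)$,
$$|w|^2/\theta=\langle c_{k+1},w\rangle-\langle\Delta c,w\rangle+\langle J_2d^{(2)},w\rangle+O(\eta r^2).$$
Bound the first term by (4), applied to the states with indices $k+1$ and $k$. Bound the third term by (11) with $i=2$. Using (9) and (12), we obtain
$$|w|^2\le Krq+K\eta r^2. \tag{13}$$

**Step 4: a Lyapunov function.** Let $\ell_k=\ell(z_k,u_k)$. The dual update raises $\ell$ by $|w|^2/\theta$, so Lemma 5(2) gives
$$\ell_{k+1}\le\ell_k-a|d|^2+|w|^2/\theta.$$
Also $r_{k+1}^2\le K(|d|^2+|w|^2)$, because $|c_{k+1}|\le|w|/\theta+K|d|$. By (13), there are constants $a_1,K_1>0$ with
$$\ell_{k+1}+4a_1r_{k+1}^2\le\ell_k+K_1rq+K\eta r^2.$$
By (5) and (9), there is $K_2$ with
$$|\langle u_k,c_k\rangle|\le K\gamma+K_2E_k+K\eta r^2.$$

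Fix $\Lambda\ge\max\{K_2,\,K_1^2/(4a_1)\}$ and define
$$V_k=\ell_k+\Lambda E_k+4a_1r_k^2.$$
Then $K_1rq\le a_1r^2+\Lambda q^2$. Now fix $\eta$ small enough that the remaining terms of order $\eta r^2$ are at most $a_1r^2$. By (12) and the boundedness of $F$ on $\Omega$, every good $k$ satisfies
$$V_{k+1}\le V_k-2a_1r_k^2,\qquad a_1r_k^2-K\gamma\le V_k\le K(\gamma+r_k^2). \tag{14}$$

**Step 5: good indices persist.** Suppose $k_0,\dots,k$ are good. By (14), $r_k^2\le K(\gamma+r_{k_0}^2)$. By (5) and (9),
$$r_{k+1}+\nu|u_{k+1}|\le K(\gamma+r_k).$$
So $k+1$ is good, provided $\gamma+r_{k_0}$ is below a fixed threshold. In that case all $k\ge k_0$ are good, and Lemma 6 applies with $\mu_k=u_k$.

Under (2), Lemma 5(1) applied to the first updates gives
$$r_1+|u_1|\le K(\gamma+|u_0|+|c(x_0)|).$$
Thus $k_0=1$ works when $\delta_0$ and $1/\rho_0$ are small.

If $x_0$ is feasible and $y_0=0$, then $V_1\le K\gamma$, and $R(x_1,y_1)\le K$ by (7). Lemma 6 gives $\sum R^2\le K\rho$.

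**Step 6: arbitrary starting points.** Let $c$ be affine, so that $\nu=0$. Steps 1 and 2 then hold for every $k\ge1$ with $\gamma$ in place of $\eta$. The matrices $J,H,Q$ are constant, and the last relation in (10) is exact. It suffices to find $k_0$ with $r_{k_0}^2\le K\gamma$.

Fix a feasible point $x^*$ and put $e_k=z_k-x^*$, so that $Je_k=c_k$. If $|c_k|>\delta$, then $x^*+\delta e_k/|c_k|\in\Omega$ by convexity. Hence $|e_k|\le K(1+|c_k|)$ for every $k$.

Since $f$ is convex and Lipschitz on $C$, and $\nabla\phi$ grows at most linearly,
$$\langle v_k,e_k\rangle\ge\langle u_k,c_k\rangle-K\gamma(1+r_k^2).$$
Inserting (8),
$$\langle c_k,u_k+He_k\rangle+\langle Qd_k,e_k\rangle\le K\gamma(1+r_k^2).$$

Put $t_k=u_k+He_k-(1-\theta)c_k$. By (10), $t_k-t_{k-1}=\theta c_k$ for $k\ge2$. So the nonnegative quantity $\Phi_k=|t_k|^2/\theta+\langle Qe_k,e_k\rangle$ satisfies
$$\Phi_k\le\Phi_{k-1}-E_k+K\gamma(1+r_k^2).$$
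By (9), we also have $r_{k+1}^2\le KE_k+K\gamma^2r_k^2$.

Sum both inequalities and absorb the terms $K\gamma\sum r_k^2$, which is possible for small $\gamma$. This gives
$$\limsup_{T\to\infty}\frac1T\sum_{k=1}^Tr_k^2\le K\gamma,$$
with $K$ independent of the starting point. So the required $k_0$ exists, and Step 5 completes the proof. ∎

**Remark 7 (Davis–Yin splitting).** Let $f$ be convex, $c(x)=x^{(1)}-x^{(2)}$ and $\phi=\phi(x^{(1)})$, with $\nabla\phi$ globally Lipschitz. Davis–Yin splitting with step $\gamma$ is classical ADMM with the first update replaced by
$$x^{(1)}\leftarrow\operatorname{prox}_{\gamma f_1}\big(x^{(2)}-u-\gamma\nabla\phi(x^{(2)})\big).$$
Then $\partial_1\ell(z_j,u_j)$ contains a vector of norm $O(\gamma|c_j|)$ instead of $0$, so (8) is unchanged.

Since $\ell$ is strongly convex in block 1, the first bound in (9) gains a term $O(\gamma r_{k+1})$, which its left side absorbs. The descent inequality in Step 4 gains a term $O(\gamma r^2)$, which is of the size already allowed. The bound $R(x_{k+1},y_{k+1})\le K\rho r_k$ in Lemma 6 also persists. Thus, under (M), Davis–Yin splitting converges from every start for every sufficiently small constant step.

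## 6. Proof of Theorem 3

Small dual steps were used for convex multi-block ADMM by Hong and Luo [11]. Here we use the fact that $u_k$ is an average of past multiplier estimates, and we average (4) over the past.

In this section $K$, $K_1$, $K_2$, $K_3$ and $a$ are independent of $\theta$. Constants in $O_\theta(\cdot)$ may depend on $\theta$, and $\eta$ is chosen after $\theta$.

Every $x\in C$ has a subgradient $s\in\partial f(x)$ with $|s|\le2\operatorname{Lip}f$. Indeed, if $x_\tau\in\operatorname{prox}_{\tau f}(x)$, then $(x-x_\tau)/\tau\in\partial f(x_\tau)$ obeys this bound, and we let $\tau\to0$. So every $x\in\Omega$ has a state $(x,0,v)$ with $|v|\le K\gamma$.

Write $c_k=c(x_k)$ and $\ell_k=\ell(x_k,u_k)$. Put $\mu_0=u_0$ and $\mu_{k+1}=u_k+c_{k+1}$. For each $k$, let $v_k$ have minimal norm among the vectors for which $(x_k,\mu_k,v_k)$ is a state.

Since $u_{k+1}=(1-\theta)u_k+\theta\mu_{k+1}$,
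$$u_k=\sum_{j=0}^k\pi_{kj}\mu_j,\qquad\pi_{k0}=(1-\theta)^k,\qquad\pi_{kj}=\theta(1-\theta)^{k-j}\quad(j\ge1).$$
The weights sum to one. Define
$$W_k=\sum_{j=0}^k\pi_{kj}\big(|v_j|^2+\theta^2|x_k-x_j|^2\big),\qquad r_k^2=W_k+|c_k|^2.$$
Then $|v_k|\le r_k/\sqrt\theta$ and $r_0\le K(\gamma+|u_0|+|c_0|)$.

Suppose that $\gamma+r_j\le\eta$ for all $j\le k$, and put $d=x_{k+1}-x_k$.

**The next step is short.** Averaging (5) gives $\nu|u_k|\le K(\gamma+r_k)$. So (7) holds, and in particular $|v_{k+1}|\le K|d|$.

If $\nu=1$, apply Lemma 5(1) to the sweep. If $\nu=0$, apply Lemma 5(4), noting that $|u_k+c_k-\mu_k|\le|c_k|$. In both cases $|d|=O_\theta(\gamma+r_k)$. Hence $x_{k+1}\in\Omega$ for small $\eta$.

**Three estimates.** First, apply (4) to the states with indices $k+1$ and $j$, and average over $j$ with weights $\pi_{kj}$. The left side becomes $\langle c_{k+1},\mu_{k+1}-u_k\rangle=|c_{k+1}|^2$. Thus
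$$|c_{k+1}|^2\le\kappa|c_{k+1}|\big(K|d|+\sqrt{W_k}\big)+O_\theta(\eta)\big(|d|^2+W_k+|c_{k+1}|^2\big).$$
For $\eta$ small in terms of $\theta$, this gives
$$|c_{k+1}|^2\le K_1(|d|^2+W_k). \tag{15}$$

Second, use
$$|x_{k+1}-x_j|^2\le(1+\theta/2)|x_k-x_j|^2+(1+2/\theta)|d|^2$$
and $|v_{k+1}|\le K|d|$ in the definition of $W_{k+1}$. This gives
$$W_{k+1}\le(1-\theta/2)W_k+K_2\theta|d|^2. \tag{16}$$

Third, apply (4) to a state $(x_k,0,v)$ with $|v|\le K\gamma$ and to the state with index $j$. Averaging over $j$ gives
$$-\langle c_k,u_k\rangle\le\kappa|c_k|\big(K\gamma+\sqrt{W_k}\big)+O_\theta(\eta)r_k^2.$$
For small $\eta$ it follows that
$$\ell_k\ge\tfrac14|c_k|^2-K_3W_k-K\gamma. \tag{17}$$

**A Lyapunov function.** Set
$$\Lambda=\max\{K_3+1,\,2K_1+2\},\qquad V_k=\ell_k+\Lambda W_k,\qquad\theta_0=\min\Big\{\frac12,\ \frac a{2(K_1+\Lambda K_2)}\Big\},$$
with $a$ from (7). By (7) and the dual update, $\ell_{k+1}\le\ell_k-a|d|^2+\theta|c_{k+1}|^2$. For $\theta\le\theta_0$, the estimates (15)–(17) give
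$$V_{k+1}\le V_k-\tfrac a2|d|^2-\theta W_k,\qquad V_k\ge\tfrac14r_k^2-K\gamma.$$

By (5), $V_0\le K(\gamma+r_0^2)$. The decrease holds at all earlier indices too, so $r_k^2\le K(\gamma+r_0^2)$. Moreover, (15) and (16) give $r_{k+1}=O_\theta(\gamma+r_k)$. If $\delta_0$ and $1/\rho_0$ are small in terms of $\theta$ and $\eta$, then $\gamma+r_{k+1}\le\eta$. By induction, all these estimates hold for every $k$.

Finally, put $\tilde r_k^2=r_k^2+|d|^2$. By (15) and $|c_k|\le|c_{k+1}|+K|d|$, we have $\tilde r_k^2\le K(|d|^2+W_k)$. Also $|\mu_k-u_k|\le|c_k|$. So, for the fixed $\theta$, Lemma 6 applies with $z_k=x_k$, $k_0=0$ and $\tilde r_k$ in place of $r_k$.

If $x_0$ is feasible and $y_0=0$, then $V_0\le K\gamma$, which gives $\sum R^2=O_\theta(\rho)$. ∎

## 7. Proof of Theorem 4

The example is a rotationally symmetric version of a phenomenon found by Arutyunov and by Anitescu [2]. At a strict minimizer, the Lagrangian can have a direction of negative curvature for every multiplier. We show that the iterates can follow this direction around the minimizer forever.

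Identify $\mathbb R^4$ with $\mathbb C^2$ and write $x=(\xi,t)$. Let $C$ be the unit ball, and let
$$f(\xi,t)=|\xi^2-t|+|\xi|^2\ \text{ on }C,\qquad\phi(\xi,t)=-\tfrac32|\xi|^2,\qquad c(\xi,t)=t.$$
The function $f$ is convex, because it is the maximum over $|s|\le1$ of the convex quadratics $\operatorname{Re}\big(\bar s(\xi^2-t)\big)+|\xi|^2$. On the feasible set $F=\frac12|\xi|^2$, so $0$ is the only KKT point.

If $|s|=1$ and $\xi^2-t$ is a positive multiple of $s$, then $(2s\bar\xi+2\xi,\,-s)\in\partial f(\xi,t)$.

For small $\gamma$ all subproblems are strongly convex. A sequence in the interior of $C$ is therefore an orbit if, with such numbers $s_k$,
$$
\begin{aligned}
&\xi_{k+1}-\xi_k+\gamma'\big(2s_{k+1}\bar\xi_{k+1}-\xi_{k+1}\big)=0,\\
&\beta'(t_{k+1}-t_k)+u_k+t_{k+1}=\gamma s_{k+1},\\
&u_{k+1}=u_k+\theta t_{k+1}.
\end{aligned} \tag{18}
$$
The parameters are as follows.

| Method | $\gamma'$ | $\beta'$ |
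|---|---|---|
| Rule (P) | $\gamma/\beta_1$ | $\beta_1$ |
| Rule (G) | $\gamma/(\beta_1+3\gamma)$ | $\beta_1-1$ |
| Classical ADMM, $\theta=1$ | $\gamma$ | $0$ |
| Davis–Yin, $\theta=1$ | $\gamma/(1+3\gamma)$ | $0$ |

In the last two rows, $f_1=f$, the function $f_2$ is the indicator of $\mathbb C\times\{0\}$, and the constraint is $x^{(1)}=x^{(2)}$. The iterates are $x^{(1)}_k=(\xi_k,t_k)$ and $x^{(2)}_k=(\xi_k,0)$, with scaled multiplier $(0,u_k)$. The iteration preserves this form.

Define $\alpha\in(0,\pi)$ by
$$\cos\alpha=\frac{2-5\gamma'}{4-4\gamma'}.$$
Then $1-\gamma'+2\gamma'e^{-i\alpha}$ has modulus one. Write it as $e^{-i\omega}$. As $\gamma\to0$, we have $\alpha\to\pi/3$ and $\omega\to0^+$.

Put
$$\lambda=1-e^{-2i\omega},\qquad T=\frac{\gamma\lambda}{\theta+(1-\theta)\lambda+\beta'\lambda^2}.$$
Since $\lambda=2i\omega+O(\omega^2)$, we have $T\ne0$, $T\to0$ and $\arg T\to\pi/2$. For small $\gamma$ we may therefore set $M=(\operatorname{Im}T/\sin\alpha)^{1/2}>0$ and
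$$\xi_k=Me^{ik\omega},\qquad s_k=e^{i(2k\omega-\alpha)},\qquad t_k=Ts_k,\qquad u_k=\theta t_k/\lambda.$$

The three equations in (18) hold by the definitions of $\omega$, $T$ and $u_k$ respectively. Moreover,
$$\xi_k^2-t_k=(M^2e^{i\alpha}-T)s_k=\frac{|T|\sin(\arg T-\alpha)}{\sin\alpha}\,s_k,$$
which is a positive multiple of $s_k$ for small $\gamma$. Since $M$ and $T$ tend to zero, the sequence lies in the interior of $C$. It is therefore an orbit.

Along this orbit $|c(x_k)|=|T|>0$ for all $k$, while $|c(x_0)|+|u_0|=O(\gamma)$. ∎

## References

1. A. Alacaoglu, S. J. Wright, Complexity of single loop algorithms for nonlinear programming with stochastic objective and constraints, AISTATS 2024; arXiv:2311.00678.
2. M. Anitescu, Degenerate nonlinear programming with a quadratic growth condition, SIAM J. Optim. 10 (2000).
3. H. Attouch, J. Bolte, B. F. Svaiter, Convergence of descent methods for semi-algebraic and tame problems, Math. Program. 137 (2013).
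4. J. Bolte, A. Daniilidis, A. Lewis, The Łojasiewicz inequality for nonsmooth subanalytic functions with applications to subgradient dynamical systems, SIAM J. Optim. 17 (2007).
5. J. Bolte, A. Daniilidis, A. Lewis, M. Shiota, Clarke subgradients of stratifiable functions, SIAM J. Optim. 18 (2007).
6. J. Bolte, S. Sabach, M. Teboulle, Nonconvex Lagrangian-based optimization: monitoring schemes and global convergence, Math. Oper. Res. 43 (2018).
7. C. Chen, B. He, Y. Ye, X. Yuan, The direct extension of ADMM for multi-block convex minimization problems is not necessarily convergent, Math. Program. 155 (2016).
8. B. He, X. Yuan, On non-ergodic convergence rate of Douglas–Rachford alternating direction method of multipliers, Numer. Math. 130 (2015).
9. A. J. Hoffman, On approximate solutions of systems of linear inequalities, J. Res. Nat. Bur. Standards 49 (1952).
10. M. Hong, D. Hajinezhad, M.-M. Zhao, Prox-PDA: the proximal primal-dual algorithm for fast distributed nonconvex optimization and learning over networks, ICML 2017.
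11. M. Hong, Z.-Q. Luo, On the linear convergence of the alternating direction method of multipliers, Math. Program. 162 (2017).
12. M. Hong, Z.-Q. Luo, M. Razaviyayn, Convergence analysis of alternating direction method of multipliers for a family of nonconvex problems, SIAM J. Optim. 26 (2016).
13. W. Kong, R. D. C. Monteiro, Global complexity bound of a proximal ADMM for linearly constrained nonseparable nonconvex composite programming, SIAM J. Optim. 34 (2024).
14. G. Li, T. K. Pong, Global convergence of splitting methods for nonconvex composite optimization, SIAM J. Optim. 25 (2015).
15. G. Li, T. K. Pong, Calculus of the exponent of Kurdyka–Łojasiewicz inequality and its applications to linear convergence of first-order methods, Found. Comput. Math. 18 (2018).
16. L. Li, K. Deng, J. Hu, C. Cui, Dual-accelerated linearized augmented Lagrangian method with a constant penalty for nonconvex composite optimization, arXiv:2611.40934.
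17. B. Liu, K. Deng, Z. Wang, Z. Wen, A fixed-penalty linearized augmented Lagrangian method with classical multiplier updates, arXiv:2608.19847.
18. A. Parusiński, Lipschitz stratification of subanalytic sets, Ann. Sci. École Norm. Sup. 27 (1994), 661–696.
19. A. Potschka, H. G. Bock, A sequential homotopy method for mathematical programming problems, Math. Program. 187 (2021), 459–486.
20. Y. Wang, W. Yin, J. Zeng, Global convergence of ADMM in nonconvex nonsmooth optimization, J. Sci. Comput. 78 (2019).
21. A. Yurtsever, V. Mangalick, S. Sra, Three operator splitting with a nonconvex loss function, ICML 2021; arXiv:2103.04568.
22. J. Zhang, Z.-Q. Luo, A proximal alternating direction method of multiplier for linearly constrained nonconvex minimization, SIAM J. Optim. 30 (2020); arXiv:1812.10229.
23. J. Zhang, Z.-Q. Luo, A global dual error bound and its application to the analysis of linearly constrained nonconvex optimization, SIAM J. Optim. 32 (2022).
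24. L. Zhu, J. Li, Nonconvex composite functional constraints via first-order augmented Lagrangian methods under local regularity, arXiv:2607.08954.
25. Local convergence analysis of ADMM for nonconvex composite optimization, arXiv:2603.20751.
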